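\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Jac}{\mathop{\mathrm{Jac}}\nolimits}
\newcommand{\Prym}{\mathop{\mathrm{Prym}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\bp}{\mathbf p}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\textbf{Proof.} }

\begin{document}

\title{Jacobians of Lam\'e curves and doubly elliptic KdV solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\head{1.1.} Let $X=\C/\Lambda$ be a complex elliptic curve and $u$ a non-constant elliptic function on $X$ which is a finite-gap potential. Its spectral curve $\Gamma$ is hyperelliptic, of arithmetic genus $g$ say. The tangent space to $\Jac\Gamma$ carries the flag $V^1\subset\dots\subset V^g$ spanned by the successive Korteweg--de Vries flows (\textbf{2.2.}). Since $u$ is elliptic, $V^1$ is tangent to an elliptic curve isogenous to $X$. We are concerned with the other abelian subvarieties which $\Jac\Gamma$ may contain, through two questions.

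The first is whether the KdV solution $u(x,t)$ with initial value $u$ can be doubly periodic in $t$ as well as in $x$. This always happens for $g\le2$, up to a Galilean transformation. The second concerns the Lam\'e potentials $g(g+1)\wp$ and, more generally, the Treibich--Verdier potentials $\sum_{i=0}^3n_i(n_i+1)\wp(x-\omega_i)$. For $g=2$ their Jacobian splits into two elliptic curves, as in Hermite's reduction of hyperelliptic integrals. One asks whether any further splitting survives in higher genus.

Solutions which are doubly periodic in one variable exist in arbitrarily high genus and have been much studied (cf. \cite{AMM}, \cite{Kr}, \cite{TV} for $x$, and \cite{S}, \cite{FT}, \cite{T2} for $t$). For the Lam\'e curves one knows the covering $\Gamma\to X$, many reductions in low genus, and the topology of the curve swept out by the branch points (cf. \cite{BE}, \cite{M}, \cite{EGMP}). As far as we know, neither question had been answered for general $g$. We answer both, in every genus, for every $X$ whose $j$-invariant is transcendental. There are exceptions when $j$ is algebraic (\textbf{3.7.}), and we do not classify them. The argument runs as follows.

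\begin{enumerate}
\item Section \textbf{2.} attaches to $u$ two abelian integrals with integer periods and studies their variation with $X$ (\textbf{2.4.}). The spectral curve turns out to be smooth when $j(X)$ is transcendental (\textbf{2.5.}).\medskip

\item In section \textbf{3.} we assume that $g\ge3$ and that $V^2$ stays tangent to an abelian surface while $X$ moves. The two integrals then satisfy a linear differential system (\textbf{3.2.}), which we solve. Its solutions have a real multiplication, and this is incompatible with integer periods. Hence \emph{a KdV solution which is doubly periodic in $x$ and in $t$ has at most two gaps, if $j(X)$ is transcendental} (\textbf{3.6.}).\medskip

\item Section \textbf{4.} describes a Treibich--Verdier curve when $X$ degenerates. We compute its limit period matrix (\textbf{4.4.}) and the first order motion of its flag (\textbf{4.6.}).\medskip

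\item In section \textbf{5.} we show that a splitting of the generic Jacobian must respect the flag (\textbf{5.2.}), which the degeneration forbids (\textbf{5.3.}). It follows that \emph{for every Treibich--Verdier potential of genus $g\ge3$, the complement of $X$ in $\Jac\Gamma$ has Zariski dense monodromy in $Sp_{2g-2}$} (\textbf{5.4.}). This complement is therefore simple, with endomorphism ring $\Z$, for all transcendental $j$ and for all but finitely many algebraic $j$ of any given degree (\textbf{5.5.}).
\end{enumerate}

\section{Elliptic finite-gap potentials and their spectral curves}

\head{2.1.} After rescaling $x$ we take $\Lambda=\pi\Z+\pi\tau\Z$, with $\tau$ in the upper half plane $\mathbb H$. A non-constant elliptic function $u$ is \emph{finite-gap} if the equation
$$\Xi'''=4(u-\lambda)\Xi'+2u'\Xi$$
has a solution $\Xi(x,\lambda)$ which is a monic polynomial in $\lambda$ with elliptic coefficients. We always take the solution of least degree $g$. It is unique, and $\Xi(\cdot,\lambda)$ is not identically zero for any $\lambda$. The polynomial
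$$f(\lambda)=\tfrac12\Xi\Xi''-\tfrac14\Xi'^2+(\lambda-u)\Xi^2$$
is independent of $x$ and monic of degree $2g+1$. The \emph{spectral curve} $\Gamma$ is $y^2=f(\lambda)$, completed by one smooth point $\infty$.

We use the following classical facts (\cite{GH}, \cite{GW1}). The polar parts of $u$ have the form $n(n+1)(x-x_0)^{-2}$ with $n\ge1$. All solutions of $-\psi''+u\psi=\lambda\psi$ are meromorphic on $\C$. The point $(\lambda,y)$ gives the solution $\psi=\Xi^{1/2}\exp\big(iy\int dx/\Xi\big)$.

\head{Definition 2.2.} \emph{Let $\cP_a$ denote the space of polynomials in $\lambda$ of degree at most $a$. When $\Gamma$ is smooth we identify $h\in\cP_{2g-1}$ with the class of $h\,d\lambda/y$. Then $H^1(\Gamma,\C)=\cP_{2g-1}$, and $\cP_{g-1}$ is the cotangent space to $\Jac\Gamma$. We let $V^d$ denote the annihilator of $\cP_{g-1-d}$ in the tangent space.}

\medskip
This is the flag of hyperosculating spaces to the Abel image of $\Gamma$ at $\infty$ (\cite{T2}, \S2). A residue computation at $\infty$ shows that the cup product of $\lambda^a$ and $\lambda^b$ is zero for $a+b<2g-1$ and non-zero for $a+b=2g-1$. Thus
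$$\cP_a^{\perp}=\cP_{2g-2-a}.$$

\head{Definition 2.3.} \emph{We let $v=(\alpha,\beta)$ denote the column vector of the integrals of $y\,dx/(\pi\Xi)$ over two loops of $X$, in the classes of $\pi$ and $\pi\tau$, which avoid the zeroes of $\Xi(\cdot,\lambda)$. We put $z=\beta-\tau\alpha$.}

\medskip
The residues of $iy/\Xi=\psi'/\psi-\Xi'/2\Xi$ lie in $\frac12\Z$. Hence $v$ is well defined modulo $\Z^2$, and the multipliers of $\psi$ are $\pm e^{i\pi\alpha}$ and $\pm e^{i\pi\beta}$. In particular $d\alpha$ and $d\beta$ have integer periods on $\Gamma$.

A \emph{family} will mean a pair $(u,\Xi)$ as in \textbf{2.1.}, with constant $g$, which depends holomorphically on $\tau$ in a domain of $\mathbb H$. Derivatives in $\tau$ are taken at fixed $\lambda$. For Treibich--Verdier potentials, identity (2) below is the universal law of Chen and Lin \cite{CL}.

\head{Proposition 2.4.} \emph{In any family, $v_\lambda=P/y$ and $v_\tau=R/y$, where $P=(P_1,P_2)$ and $R=(R_1,R_2)$ are polynomial in $\lambda$. Moreover:}
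\begin{enumerate}
\item \emph{$\deg P_1=g$, $\deg(P_2-\tau P_1)=g-1$, $\deg R_1\le g$, and $R_2-\tau R_1$ is monic of degree $g+1$;}
\item \emph{$\det(P,R)=f/2$, that is, $\det(v_\lambda,v_\tau)=1/2$;}
\item \emph{$f$, $f_\lambda$ and $f_\tau$ have no common zero;}
\item \emph{if $f$ has simple roots $e_j(\tau)$, then $R(e_j)=-\dot e_jP(e_j)$, and $P_1,P_2$ are coprime.}
\end{enumerate}

\pf Locally $v=y\,a$, with $a$ holomorphic in $(\lambda,\tau)$. Therefore
$$P=yv_\lambda=\tfrac12f_\lambda a+fa_\lambda\qquad\text{and}\qquad R=yv_\tau=\tfrac12f_\tau a+fa_\tau$$
are entire in $\lambda$. From $y/\Xi=\lambda^{1/2}-\frac12u\lambda^{-1/2}+\cdots$ we get
$$\alpha=\lambda^{1/2}+O(\lambda^{-1/2}),\qquad z=c\lambda^{-1/2}+O(\lambda^{-3/2}).$$
By Legendre's relation, $c$ is a non-zero multiple of the sum of the numbers $n(n+1)$ over the poles of $u$. So $c\neq0$. This proves (1), and shows that $P_1$ has leading coefficient $\frac12$.

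The local formulae give
$$\det(P,R)=f\cdot\Big(\tfrac12f_\lambda\det(a,a_\tau)-\tfrac12f_\tau\det(a,a_\lambda)+f\det(a_\lambda,a_\tau)\Big).$$
Thus $f$ divides $\det(P,R)$, whose leading term is $\frac12\lambda^{2g+1}$ by (1). The bracket is then equal to $\frac12$, which proves (2) and (3).

The first claim of (4) follows from the local formulae and $f_\tau(e_j)=-\dot e_jf_\lambda(e_j)$. By (2), a zero of the vector $P$ is a root of $f$. It is then a zero of $R$, hence a double root of $f$, which is excluded. $\blacksquare$

\medskip
Suppose $\Gamma$ smooth. The classes of $d\alpha$ and $d\beta$ span a rational Hodge substructure $H_0\subset H^1(\Gamma,\Q)$, since $dz$ is holomorphic. We let $H$ denote its orthogonal. By \textbf{2.4.}(1), the holomorphic part of $H$ is $\cP_{g-2}$. So $H_0$ corresponds to an elliptic curve in $\Jac\Gamma$, tangent to $V^1$ and isogenous to $X$, and $H$ corresponds to its complement. The latter will be denoted by $\Prym\Gamma$.

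\head{Corollary 2.5.} \emph{If $j(X)$ is transcendental, then $\Gamma$ is smooth and $u$ belongs to a family over a disc. If moreover $V^2$ is tangent to an abelian surface in $\Jac\Gamma$, the family can be chosen so that this surface deforms with $\Gamma$ and stays tangent to $V^2$.}

\pf The curve $X$, the vector field $d/dx$, the functions $u$ and $\Xi$, and the surface are defined over a finitely generated extension of $\overline\Q$. They therefore spread out over a smooth variety $T/\overline\Q$, of which they form the fibre at a complex point $t_0$ generic over $\overline\Q$. The function $j$ is not constant on $T$, so it is a submersion at $t_0$. Hence there is a disc through $t_0$ on which $\tau$ is a coordinate. Any Zariski closed condition over $\overline\Q$ which holds at $t_0$ holds on the whole disc. This applies to the tangency condition. It also shows that a multiple root of $f$ would persist for all $\tau$, contradicting \textbf{2.4.}(3). $\blacksquare$

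\head{2.6.} Let $\Gamma$ be smooth of genus $g\ge2$. The solution of $u_t=6uu_x-u_{xxx}$ with initial value $u$ is
$$u(x,t)=-2\partial_x^2\log\theta(xU+tV+Z)+\mathrm{const},$$
where $U$ spans $V^1$ and $U,V$ span $V^2$ (\cite{IM}, \cite{GH}). A potential determines its point of $\Jac\Gamma$, through its Dirichlet divisor. Hence $(a,b)$ is a period of $u(x,t)$ exactly when $aU+bV$ is a period of $\Jac\Gamma$. In particular, \emph{$u(x,t)$ has four $\R$-independent periods if and only if $V^2$ is tangent to an abelian surface}.

\section{On KdV solutions with four independent periods}

\head{3.1.} From here to \textbf{3.5.} we consider a family, over a small disc, of smooth spectral curves of genus $g\ge3$. We assume given a family of abelian surfaces $S\subset\Jac\Gamma$ tangent to $V^2$, and we look for a contradiction. The disc may be replaced by any smaller one whenever convenient.

\head{Lemma 3.2.} \emph{There is a $2\times2$ matrix $M$, holomorphic in $\tau$ and of degree at most $1$ in $\lambda$, such that $v_\tau=Mv_\lambda$.}

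\pf The subspace $H^1(\Jac\Gamma/S,\C)$ of $H^1(\Gamma,\C)$ is flat for the Gauss--Manin connection $\nabla$, and it contains $\cP_{g-3}$. Its orthogonal $H_S$ is therefore flat, of rank $4$, and contained in $\cP_{g+1}$. Consider the linear form
$$\xi(h)=\sum_j\frac{\dot e_j\,h(e_j)}{f_\lambda(e_j)}.$$
Let $k\in\cP_{g-3}$ have constant coefficients. The class $\nabla_\tau k$ is represented by $\frac12\sum_j\dot e_j(\lambda-e_j)^{-1}k\,d\lambda/y$. Its cup product with $h\in\cP_{g+1}$ is a sum of residues. There is no residue at $\infty$, and those at the points $e_j$ add up to a fixed non-zero multiple of $\xi(hk)$. Hence
$$H_S\subset\{h\in\cP_{g+1}:\ \xi(h\,\cP_{g-3})=0\}.$$

By \textbf{2.4.}(4), $\xi(P_ik)=-\sum_j(R_ik/f_\lambda)(e_j)$ for any polynomial $k$. In view of \textbf{2.4.}(1), $\xi$ vanishes on $P_1\cP_{g-2}+P_2\cP_{g-2}$, while $\xi\big((P_2-\tau P_1)\lambda^{g-1}\big)=-1$. Now $P_1$ and $P_2$, viewed as binary forms of degree $g$, have no common zero. The quotient by their ideal is a Gorenstein ring with socle in degree $2g-2$, and $\xi$ defines its duality. So the right hand side of the above inclusion equals $P_1\cP_1+P_2\cP_1$. This space has dimension $4$, hence it is $H_S$.

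In particular $\lambda\,d\alpha$ belongs to $H_S$. So does its derivative $\lambda\,d(\alpha_\tau)$, which is cohomologous to $-\alpha_\tau d\lambda=-R_1d\lambda/y$. The same holds for $\beta$. Thus $R_1$ and $R_2$ lie in $P_1\cP_1+P_2\cP_1$. $\blacksquare$

\medskip
To a traceless $2\times2$ matrix $L$ we associate the quadratic form $\mathbf x\mapsto\det(\mathbf x,L\mathbf x)$. Its polar form is $\det(\mathbf x,L\mathbf x')$, and its isotropic lines are the eigenlines of $L$.

\head{Lemma 3.3.} \emph{After a change of parameter $\tau\mapsto s$, and an affine change of $\lambda$ depending on $s$, there exist:}
\begin{itemize}
\item \emph{a vector $\bp(\lambda)$ of two coprime polynomials, independent of $s$, such that $\ell(\bp)$ has degree $g$ or $g-1$ for every linear form $\ell\neq0$;}
\item \emph{a traceless matrix $M=\lambda M_1(s)+M_0(s)$;}
\end{itemize}
\emph{with the following properties. We write $\langle L\rangle=\det(\bp,L\bp)$, $W=\det(\bp,\bp_\lambda)$ and $\delta=\det M$.}
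\begin{enumerate}
\item \emph{$F=\langle M\rangle$ is squarefree of degree $2g+1$, and $\Gamma$ is the curve $y^2=F$.}
\item \emph{$d\alpha$ is a linear combination of the two components of $\bp\,d\lambda/\sqrt F$.}
\item \emph{$2\delta W=\langle L\rangle$, where $L=M_s-\frac12[M_1,M_0]$.}
\end{enumerate}

\pf Let $M$ be given by \textbf{3.2.} The vector field $\partial_\tau-\frac12\tr M\,\partial_\lambda$ has a first integral which is affine in $\lambda$. Taking it as the new coordinate $\lambda$ makes $M$ traceless. By \textbf{2.4.}(2), $\det(v_\lambda,v_\tau)$ is now a non-vanishing function of $\tau$ alone, and we choose $s$ so that $\det(v_\lambda,v_s)=1$. The vector $w=v_\lambda$ then satisfies
$$w_s=Mw_\lambda+M_1w,\qquad\det(w,Mw)=1.$$
Differentiating the second equation gives $2\det(w,Mw_\lambda)+\det(w,M_1w)=0$. Therefore $\det(w,w_s-\frac12M_1w)=0$.

Let $G(s)\in SL_2(\C)$ solve $G_s=\frac12M_1G$. We replace $w$ by $G^{-1}w$ and $M$ by $G^{-1}MG$. Then the direction of $w$ does not depend on $s$, and
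$$w_s=Mw_\lambda+\tfrac12M_1w,\qquad\det(w,Mw)=1.$$
By \textbf{2.4.}(1) \& (4) we may write $w=\bp/\sqrt F$, with $\bp$ as stated and $F$ proportional to $f$. This gives (1) and (2). Applying $\det(Mw,\cdot\,)$ to the equation for $w_s$ yields $F_s=2\delta W+\det(M_0\bp,M_1\bp)$. The last term equals $\frac12\langle[M_1,M_0]\rangle$, whence (3). $\blacksquare$

\medskip
Since the components of $\bp$ are coprime, $W\neq0$ and we have:
\begin{equation}\tag{$*$}
\text{a root of $\ell(\bp)$ of multiplicity $k$ is a root of $W$ of multiplicity exactly $k-1$.}
\end{equation}
Identity \textbf{3.3.}(3) is a Riccati equation for the ratio of these two components. The hypothesis $g\ge3$ makes such an equation unique.

\head{Lemma 3.4.} \emph{Consider the pairs $(\delta,L)$ with $2\delta W=\langle L\rangle$, where $\delta\in\cP_2$ is non-zero and $L$ is traceless with entries in $\cP_1$.}
\begin{enumerate}
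\item \emph{As binary forms of degrees $2$ and $1$, $\delta$ and $L$ have no common zero in $\mathbb P^1$.}
\item \emph{Any two such pairs are proportional.}
\end{enumerate}

\pf (1) Otherwise $lW=\ell_1(\bp)\ell_2(\bp)$, with $l\in\cP_1$ and two constant non-zero linear forms $\ell_1,\ell_2$. If $\ell_1,\ell_2$ are independent, $(*)$ shows that $l$ vanishes at the roots of both $\ell_i(\bp)$, hence at two distinct points. If they are proportional, $(*)$ shows that $l$ has a multiple root. Both cases are impossible.

(2) Let $(\delta,L)$ and $(\delta',L')$ be two pairs. The polynomial
$$Q(\mathbf x,\lambda)=\det\big(\mathbf x,(\delta'L-\delta L')\mathbf x\big)$$
has degree at most $3$ in $\lambda$ and vanishes for $\mathbf x=\bp(\lambda)$. So it is divisible by the irreducible polynomial $\det(\mathbf x,\bp(\lambda))$, which has degree $g$ in $\lambda$.

Suppose $Q\neq0$. Then $g=3$ and $Q=\ell(\mathbf x)\det(\mathbf x,\bp)$, with $\ell$ constant. This expression does not vanish identically in $\mathbf x$ at any point of $\mathbb P^1$, so the binary forms $\delta,\delta'$ are coprime. For $\mathbf x\in\ker\ell$ we have $\delta'\det(\mathbf x,L\mathbf x)=\delta\det(\mathbf x,L'\mathbf x)$. Both determinants have degree at most $1$, hence they are zero. Thus $\ell(\bp)$ divides $\delta W$ and $\delta'W$. By $(*)$, its roots are common roots of $\delta$ and $\delta'$, a contradiction.

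So $\delta'L=\delta L'$, and (2) follows from (1). $\blacksquare$

\head{Proposition 3.5.} \emph{After constant changes of coordinates we have $\bp=(p_1,p_0)$ and, for each $s$, there are constants $\sigma_0,\sigma_1\neq0$ and $\rho_0,\rho_1$ such that}
\begin{gather*}
F=\sigma_0(1-\lambda)p_0^2+\sigma_1\lambda p_1^2,\\
2\lambda(1-\lambda)(p_1p_0'-p_0p_1')-p_0p_1=\rho_0(1-\lambda)p_0^2+\rho_1\lambda p_1^2 .
\end{gather*}

\pf The nilpotent matrices form a quadratic cone, whose only affine lines are its generators. If $\delta$ were the zero polynomial for some $s$, then $M_0$ and $M_1$ would be multiples of one nilpotent matrix. In that case $F$ would be divisible by some $\ell(\bp)^2$, which is not so. Hence \textbf{3.4.} applies, and
$$(\delta,L)=c(s)\,(\delta^0,L^0),\qquad c(s)\neq0,$$
where $\delta^0$ and $L^0$ do not depend on $s$ and have no common zero in $\mathbb P^1$.

\emph{The polynomial $\delta$ has degree $2$.} Otherwise $M_1$ is nilpotent for all $s$. Its derivative $(M_1)_s$ is the leading coefficient of $L$, which is then non-zero and of constant direction. So $M_1$ moves along a generator of the cone, and $(M_1)_s$ is a non-zero multiple of $M_1$. Hence $\langle L\rangle$ has the same degree $2g+1$ as $\langle M\rangle$. This is absurd, since $\deg W\le2g-2$.

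\emph{At a root $\lambda_0$ of $\delta^0$, the nilpotent matrix $n=M(\lambda_0)$ has constant direction.} We have $L(\lambda_0)=n_s-\frac12[M_1,n]\neq0$. So $n$ does not vanish for all $s$, and we may assume that it never does. This formula also gives $\tr\big(nL^0(\lambda_0)\big)=0$. That means that $\ker n$ is an eigenline of the constant non-zero traceless matrix $L^0(\lambda_0)$.

\emph{The roots of $\delta$ are distinct.} At a double root we would have $\tr(nM_1)=0$. The constant line $\ker n$ would then be an eigenline of $M$ and of $L$. If $\ell$ is its equation, $\ell(\bp)$ divides $F$ and $\delta W$. So $\ell(\bp)$ has at least $g-1\ge2$ distinct roots, and by $(*)$ they are all roots of $\delta$. This is a contradiction.

A constant affine change of $\lambda$, together with a rescaling of $s$, puts these roots at $0$ and $1$. In a suitable constant unimodular basis we then have
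$$M=\begin{pmatrix}0&-\sigma_0(1-\lambda)\\ \sigma_1\lambda&0\end{pmatrix}.$$
Now \textbf{3.3.}(1) \& (3) give the two formulae, with $\rho_i=(\sigma_i)_s/\sigma_0\sigma_1$. $\blacksquare$

\head{Theorem 3.6.} \emph{Let $u$ be an elliptic finite-gap potential on $X$, with $j(X)$ transcendental. If the KdV solution $u(x,t)$ has four $\R$-independent periods in $\C^2$, in particular if it is doubly periodic in $t$, then $g\le2$.}

\pf Suppose $g\ge3$. By \textbf{2.5.} and \textbf{2.6.} we are in the situation of \textbf{3.1.} Fix $s$ in \textbf{3.5.}, and put
$$\lambda=\sin^2\vartheta,\qquad h=\cot\vartheta\cdot p_0/p_1 .$$
Then $h$ is a rational function of $\zeta=e^{2i\vartheta}$. Since $p_0/p_1$ has degree $2g$ in $\zeta$, the degree $N$ of $h$ satisfies $N\ge2g-1\ge5$. The second formula of \textbf{3.5.} becomes $dh/d\vartheta=\rho_0h^2+\rho_1$, that is,
$$\frac{dh}{\rho_0h^2+\rho_1}=\frac{d\zeta}{2i\zeta}.$$
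The right hand side is not exact, so $\rho_0\rho_1\neq0$. Integrating, we find that a M\"obius transform of $h$ equals $\zeta^N$. Hence $h$ is invariant under $\vartheta\mapsto\vartheta+\pi/N$.

Let $\widehat\Gamma$ be the smooth curve with function field $\C(e^{i\vartheta},Y)$, where $Y^2=\sigma_1+\sigma_0h^2$. It covers $\Gamma$, by $\sqrt F=p_1Y\sin\vartheta$. In particular it is not rational, so $Y\notin\C(e^{i\vartheta})$. The formulae $\vartheta\mapsto\vartheta+\pi/N$, $Y\mapsto Y$ thus define an automorphism $\gamma$ of $\widehat\Gamma$. The two differentials
$$\frac{p_1d\lambda}{\sqrt F}=\frac{2\cos\vartheta\,d\vartheta}{Y},\qquad\frac{p_0d\lambda}{\sqrt F}=\frac{2h\sin\vartheta\,d\vartheta}{Y}$$
are eigenvectors of $\gamma^*+(\gamma^{-1})^*$, with the same eigenvalue $2\cos(\pi/N)$. By \textbf{3.3.}(2), so is $d\alpha$. But the class of $d\alpha$ is a non-zero element of $H^1(\widehat\Gamma,\Q)$. Hence $\cos(\pi/N)$ is rational, which is false for $N\ge4$. $\blacksquare$

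\head{Remark 3.7.} The curves met in this proof are of Chebyshev type. The real multiplication of such curves was studied by Tautz, Top and Verberkmoes \cite{TTV}.

By \textbf{2.6.}, the bound $g\le2$ is attained. Some hypothesis on $j$ is also necessary. For $j=0$, the Lam\'e curves of genus $3$ and $4$ are smooth and have the form $y^2=\lambda(\lambda^6+a\lambda^3+b)$ and $y^2=\lambda^9+a\lambda^6+b\lambda^3+c$ (see the tables in \cite{M}). Each has an automorphism of order $3$, whose invariant holomorphic differentials are the multiples of $\lambda^{g-2}d\lambda/y$. The elliptic curve which it fixes in $\Jac\Gamma$ is tangent to $V^2$ and not to $V^1$. So these two solutions have four independent periods.

\section{The Treibich--Verdier curves near a cusp}

\head{4.1.} We fix a non-zero vector $(n_0,\dots,n_3)\in\mathbb N^4$, with sum $\Sigma$, and consider
$$u=\sum_{i=0}^3n_i(n_i+1)\wp(x-\omega_i),\qquad(\omega_i)=\Big(0,\frac\pi2,\frac{\pi\tau}2,\frac{\pi+\pi\tau}2\Big).$$
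For every $\tau\in\mathbb H$ this potential is finite-gap, and its genus is given by (\cite{TV}, \cite{GW2}, \cite{T1})
$$2g=\begin{cases}\max\{2\max n_i,\ \Sigma-2\min n_i\}&\text{if $\Sigma$ is even,}\\ \max\{2\max n_i,\ \Sigma+1\}&\text{if $\Sigma$ is odd.}\end{cases}$$
As $g$ is constant, the integration constants in $\Xi$ are, for every $\tau$, the unique solution of a linear system with holomorphic coefficients. We thus have a family over the whole of $\mathbb H$.

In this section $\im\tau\to+\infty$, with bounded real part. We add $\frac13\sum n_i(n_i+1)$ to $u$ and to $\lambda$, which does not affect the spaces $\cP_a$.

For $a,b\in\mathbb N$, let $K(a,b)$ be the set of positive terms of the two progressions
$$a+b,\ a+b-2,\ \dots\qquad\text{and}\qquad|a-b|-1,\ |a-b|-3,\ \dots$$
We put $K=K(n_0,n_1)\cup K(n_2,n_3)$. For $k\in K$, we let $m_k\in\{1,2\}$ be the number of these two sets which contain $k$. For the Lam\'e potential, $K=\{1,\dots,g\}$ and every $m_k$ is $1$.

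\head{Lemma 4.2.} \emph{The set $K$ has $g$ elements $k_1<\dots<k_g$. If $k\in K$ and $k>2$, then $k-2\in K$. The minimum of $k/m_k$ is attained at $k_1$ alone, unless $(k_1,k_2)=(1,2)$ and $(m_1,m_2)=(1,2)$. In that case it is attained exactly at $k_1$ and $k_2$.}

\pf Put $s=n_0+n_1$, $d=|n_0-n_1|$, $s'=n_2+n_3$ and $d'=|n_2-n_3|$. The set $K$ consists of the positive terms of two progressions of step $-2$, with first terms $r,r'\ge-1$ of opposite parities. So $2|K|=r+r'+1$. If $\Sigma$ is even, $r=\max(s,s')$ and $r'=\max(d,d')-1$. If $\Sigma$ is odd, $r=\max(s,d'-1)$ and $r'=\max(s',d-1)$. In both cases we recover the formula for $2g$.

Since $m_{k-2}\ge m_k$, the ratio $k/m_k$ increases strictly on each parity class. Finally, if $1,2\in K$, then $1/m_1\le1\le2/m_2$. $\blacksquare$

\head{Proposition 4.3.} \emph{Let $\lambda=\kappa^2$, with $\kappa$ in a compact subset of $\C\setminus\Z$. At one of the two points of $\Gamma$ over $\lambda$, and for suitable determinations, we have uniformly}
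$$\alpha\longrightarrow\kappa,\qquad e^{i\pi z}\longrightarrow\prod_{k\in K}\Big(\frac{\kappa+k}{\kappa-k}\Big)^{m_k}.$$

\pf The poles of $u$ lie on the lines $\im x\in\frac\pi2\im\tau\cdot\Z$. At distance $r\ge1$ from these lines, $u=O(e^{-2r})$. On a horizontal segment of length $\pi$ at that distance, the monodromy matrix of $-\psi''+u\psi=\kappa^2\psi$ is therefore within $O(e^{-2r})$ of the free one. The latter has the distinct eigenvalues $e^{\pm i\pi\kappa}$. Since all solutions are meromorphic, the multipliers do not depend on the segment.

Let $\psi$ be the solution whose multiplier $e^{i\pi\alpha}$ is close to $e^{i\pi\kappa}$. Taking $r$ maximal, we see that $\alpha-\kappa$ tends to $0$ exponentially fast. Moreover $\psi'/\psi=i\kappa+O(e^{-2r})$ for large $r$. So $\log(\psi e^{-i\kappa x})$ varies only by $O(e^{-2r})$ across each of the strips lying at distance at least $r$ from the lines.

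Near two consecutive lines, $u$ tends to the potential
$$u_{a,b}=\frac{a(a+1)}{\sin^2x}+\frac{b(b+1)}{\cos^2x},$$
with $(a,b)=(n_0,n_1)$ and $(n_2,n_3)$ respectively. The Darboux operator $\partial_x-a\cot x+b\tan x$ maps solutions for $u_{a-1,b-1}$ to solutions for $u_{a,b}$. It tends to $\partial_x\pm i(a+b)$ as $\im x\to\pm\infty$. Using $u_{a,-1}=u_{a,0}$ and $u_{-1,b}=u_{0,b}$, we reach $u_{0,0}=0$ by a chain of such operators, along which the sum of the two indices takes each value in $K(a,b)$ once. So, in the limit, crossing such a line upwards multiplies $\psi e^{-i\kappa x}$ by $\prod_{K(a,b)}(\kappa+k)/(\kappa-k)$.

Translation by $\pi\tau$ crosses one line of each kind and multiplies $\psi e^{-i\kappa x}$ by $e^{i\pi(\beta-\tau\kappa)}$. We conclude by letting $\im\tau$, and then $r$, tend to infinity, since $\tau(\alpha-\kappa)\to0$. $\blacksquare$

\head{Corollary 4.4.} \emph{For large $\im\tau$ the curve $\Gamma$ is smooth, and:}
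\begin{enumerate}
\item \emph{one root of $f$ tends to $0$, and the others are $c_k\pm\sqrt{\varepsilon_k}$ $(k\in K)$, with $c_k\to k^2$ and $\varepsilon_k\to0$;}
\item \emph{in a symplectic basis $(a_k,b_k)$, where $a_k$ surrounds $c_k\pm\sqrt{\varepsilon_k}$, the period matrix is $B=\tau N+B_\infty$ up to an exponentially small error. Here $N=\mathrm{diag}(k/m_k)$, and $C=\im B_\infty$ is determined by}
$$C_{kl}=\frac1\pi\log\Big|\frac{k+l}{k-l}\Big|\quad(k\neq l),\qquad\sum_lC_{kl}m_l=0;$$
\item \emph{$\log|\varepsilon_k|=-2\pi(k/m_k)\im\tau+O(1)$.}
\end{enumerate}

\pf By \textbf{4.3.}, a small fixed clockwise circle around $\kappa=k$ lifts to a cycle $a_k$ of $\Gamma$, on which $d\alpha$ and $dz$ have periods $0$ and $2m_k$. The form $dz$ is holomorphic on the normalization of $\Gamma$. So the image of this circle in the $\lambda$-plane encloses a positive even number of branch points. Going once around a small circle $|\lambda|=\mathrm{const}$ changes $\kappa$ into $-\kappa$, so this circle also encloses a branch point. Since $\deg f=2|K|+1$, we obtain smoothness and (1).

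Thus $\Gamma$ tends to the $\kappa$-line with each $k\in K$ glued to $-k$. Let $b_k$ run from $-k$ to $k$ and return through the neck. Then $d\alpha$ has period $\pm2k$ on $b_k$. By the classical degeneration formulae (\cite{F}, Ch.~III),
$$e^{2\pi iB_{kl}}\to\Big(\frac{k-l}{k+l}\Big)^2\quad(k\neq l),\qquad\im B_{kk}=-\frac1{2\pi}\log|\varepsilon_k|+O(1).$$
The functions $e^{2\pi iB_{kl}}$ are $2$-periodic in $\tau$, so they converge exponentially fast. Computing the period of $dz=d\beta-\tau d\alpha$ on $b_k$ gives $\sum_lB_{kl}m_l=\pm k\tau+c$, with $c\in\frac12\Z$. The sign is $+$ because $\im B_{kk}\to+\infty$. This proves (2) and (3). $\blacksquare$

\head{Definition 4.5.} \emph{Let $\Phi$ be the space of functions on $K$. We regard a polynomial $\phi$ as the element $k\mapsto\phi(k^2)$ of $\Phi$. For $h\in\cP_{g-1}$ we define $\Pi h\in\Phi$ by}
$$(\Pi h)_k=\frac1{m_k}\oint_{a_k}h\,\frac{d\lambda}y .$$
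\emph{In these coordinates $N$ and $C$ become the bilinear forms}
$$N(\phi,\chi)=\sum_kkm_k\,\phi_k\chi_k,\qquad C(\phi,\chi)=-\sum_{k<l}m_km_lC_{kl}(\phi_k-\phi_l)(\chi_k-\chi_l).$$
\emph{We let $\phi^0,\dots,\phi^{g-1}$ be the monic orthogonal polynomials for $N$. We also put $D\phi=3\phi'+2\lambda\phi''$.}

\medskip
By \textbf{4.4.}(1), $\Pi$ tends to an isomorphism $\Pi_\infty:\cP_{g-1}\to\Phi$, given by residues. The operator $D$ lowers the degree of a non-constant polynomial by exactly one.

\head{Proposition 4.6.} \emph{Let $\phi$ be a polynomial of degree less than $b$, and let $h$ stay in a bounded subset of $\cP_{g-1-b}$. Then}
$$N(\phi,\Pi h)=\sum_{k\in K}\varepsilon_k\Big(\frac{m_k}{8k}\,(D\phi)(k^2)\,(\Pi h)_k+o(1)\Big).$$
\emph{In particular $\Pi_\infty\cP_{g-1-b}$ is spanned by $\phi^b,\dots,\phi^{g-1}$.}

\pf Remove from $\Gamma$ the $g$ necks lying over small fixed discs around the points $k^2$. What remains is a sphere with $2g$ holes, on which $\alpha$ is single-valued and odd, with a simple pole at $\infty$. Put $\varphi(\alpha)=\alpha\,\phi(\alpha^2)$ and $\omega=h\,d\lambda/y$. At $\infty$, $\varphi(\alpha)$ has a pole of order at most $2b-1$, while $\omega$ vanishes to order at least $2b$. The form $\varphi(\alpha)\omega$ is therefore holomorphic. It is also invariant under the hyperelliptic involution. Cauchy's theorem gives
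$$\sum_k\oint_{a_k}\varphi(\alpha)\,\omega=0 .$$

On the $k$-th neck, $(\alpha-k)/y$ is a holomorphic function of $\lambda$ (\textbf{2.3.}). So is $(\alpha-k)^2$, which tends to $(\sqrt\lambda-k)^2$ by \textbf{4.3.} and the maximum principle. Hence
$$(\alpha-k)^2=\big((\lambda-c_k)^2-\varepsilon_k\big)U_k(\lambda),\qquad U_k\to(\sqrt\lambda+k)^{-2}.$$
We expand $\varphi$ in powers of $\alpha-k$. The odd powers contribute nothing to the integral over $a_k$. The constant term contributes $km_k\phi(k^2)(\Pi h)_k$. The expansion $\sqrt{t^2-\varepsilon}=t-\varepsilon/2t+\cdots$ gives
$$\oint_{a_k}(\alpha-k)^2\omega=-\frac{\varepsilon_k}{8k^2}\big(m_k(\Pi h)_k+o(1)\big),$$
and the higher even powers contribute $O(\varepsilon_k^2)$. Since $\frac12\varphi''(k)=k\,(D\phi)(k^2)$, the formula follows. The last assertion is its limit, together with a count of dimensions. $\blacksquare$

\medskip
The next lemma uses the standard argument for monotone Markov chains (cf. \cite{KK}).

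\head{Lemma 4.7.} \emph{If $g\ge2$, the operator $N^{-1}C$ of $\Phi$ has a simple non-zero eigenvalue.}

\pf Put $T=\pi N^{-1}C$. Then
$$(T\phi)_k=\sum_{l\neq k}m_l\,w(k,l)(\phi_l-\phi_k),\qquad w(k,l)=\frac1k\log\Big|\frac{k+l}{k-l}\Big|.$$
The series for the logarithm shows that $w(k,l)$ is strictly increasing in $k$ for $k<l$, and strictly decreasing for $k>l$.

Let $\chi_j$ be the indicator function of $\{k>k_j\}$, for $1\le j<g$. These functions form a basis of $\Phi$ modulo constants, and the coordinates of a function in this basis are its successive increments. We have
$$(T\chi_j)_k=\sum_{l>k_j}m_lw(k,l)\quad(k\le k_j),\qquad(T\chi_j)_k=-\sum_{l\le k_j}m_lw(k,l)\quad(k>k_j).$$
Both expressions increase strictly with $k$. So all the off-diagonal entries of $T$ in this basis are positive. By the Perron--Frobenius theorem, $T$ has a simple eigenvalue on $\Phi$ modulo constants. It is not zero, because $C$ is negative definite on this quotient. It is therefore simple on $\Phi$. $\blacksquare$

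\section{On Treibich--Verdier Jacobians of arbitrary genus}

\head{5.1.} We keep the potential of \textbf{4.1.} and assume $g\ge3$. The set $\mathbb H^0\subset\mathbb H$ over which $\Gamma$ is smooth has discrete complement. The group $\Gamma(2)\subset SL_2(\Z)$ preserves the labelled half-periods. Hence, with $\lambda$ not shifted,
$$f\Big((c\tau+d)^2\lambda,\frac{a\tau+b}{c\tau+d}\Big)=(c\tau+d)^{4g+2}f(\lambda,\tau)\qquad\text{for}\quad\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma(2).$$
The other elements of $SL_2(\Z)$ only permute $n_1,n_2,n_3$, so section \textbf{4.} applies at every cusp. Writing $X$ in Legendre form, we see that the curves $\Gamma$ are also the fibres of an algebraic family over an open subset of the Legendre line. This family is defined over $\Q$, by the uniqueness of $\Xi$. The word monodromy will refer to it.

Let $\mathcal E$ be the algebra of those endomorphisms of $H$ which respect the Hodge structure at every point of the universal cover of $\mathbb H^0$. It is the endomorphism algebra of $\Prym\Gamma$ for very general $\tau$. The primitive central idempotents of $\mathcal E\otimes\R$ form a finite set, which the monodromy permutes. They are fixed by the Rosati involution, since it is positive. They therefore act on $\cP_{g-2}$ as orthogonal projectors for the Hodge norm
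$$\|h\|^2=\int_\C|h|^2\,|f|^{-1}.$$
The next statement is analogous to the use of the Harder--Narasimhan filtration on Teichm\"uller curves, due to Yu and Zuo \cite{YZ} and to Bainbridge, Habegger and M\"oller \cite{BHM}.

\head{Proposition 5.2.} \emph{Each primitive central idempotent $e$ of $\mathcal E\otimes\R$ preserves all the subspaces $\cP_a\subset\cP_{g-2}$.}

\pf Let $E(\tau)$ be the matrix of $e$, so that $e\lambda^b=\sum_aE_{ab}\lambda^a$. It is holomorphic and finitely multivalued on $\mathbb H^0$.

Let $\tau_0\in\mathbb H\setminus\mathbb H^0$ and $t=\tau-\tau_0$. By \textbf{2.4.}(3), near a root of $f(\cdot,\tau_0)$ of multiplicity $k\ge2$, the function $f$ is a unit times $\zeta^k-t$, for some local coordinate $\zeta$ on the $\lambda$-line. The integral of $|\zeta^k-t|^{-1}$ over a disc is $O(|t|^{2/k-1})$ if $k>2$, and $O(\log|t|^{-1})$ if $k=2$. So, for a fixed norm $|\cdot|$ on $\cP_{g-2}$, we have
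$$c|h|\le\|h\|\le c'|t|^{-\eta}|h|\qquad\text{for some }\eta<\tfrac12 .$$
As $e$ is an orthogonal projector, $E=O(|t|^{-\eta})$.

Suppose that a loop around $\tau_0$ permutes $r\ge2$ determinations $E_0,\dots,E_{r-1}$ cyclically. Put $A=\sum_j\exp(-2\pi ij/r)E_j$. Then $t^{-1/r}A$ is single-valued and $o(|t|^{-1})$, hence holomorphic. So $A$ tends to $0$. This is absurd, because $A^r=\sum E_j$ is a non-zero idempotent. Thus $E$ is single-valued around $\tau_0$, and by the same estimate it is holomorphic there. It follows that $E$ is a holomorphic function on $\mathbb H$.

Near the cusp $i\infty$, extend $e$ by zero on $H_0$. It commutes with a power of the local monodromy. By \textbf{4.4.}(2), this monodromy is unipotent, and its invariants are the classes whose periods on all the $a_k$ vanish. Hence $E=\Pi^{-1}\bar e\,\Pi$ for a constant real operator $\bar e$ of $\Phi$. Since $\Pi_\infty$ is invertible, $E$ is bounded. The same holds at every cusp.

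By \textbf{5.1.}, $E_{ab}$ is therefore a holomorphic modular form of weight $2(b-a)$, for a subgroup of finite index of $\Gamma(2)$. It vanishes when $a>b$. $\blacksquare$

\head{Proposition 5.3.} \emph{The algebra $\mathcal E\otimes\R$ is simple.}

\pf We work at the cusp $i\infty$. The images $\Phi_e$ of the operators $\bar e$ do not depend on $\tau$. They are mutually orthogonal for $\im B(\tau)$, for every $\tau$, hence for both $N$ and $C$. Their sum is the span of $\phi^1,\dots,\phi^{g-1}$. By \textbf{5.2.} and \textbf{4.6.}, each $\bar e$ preserves the span of $\phi^b,\dots,\phi^{g-1}$, for every $b\ge1$. Being self-adjoint for $N$, it preserves each line $\C\phi^b$. So every $\phi^b$ with $b\ge1$ lies in one of the $\Phi_e$. We call this $e$ the \emph{colour} of $b$, and we must show that only one colour occurs.

\smallskip
(1) \emph{A relation between indices of different colours.} By \textbf{4.2.} and \textbf{4.4.}(3), the ratios $\varepsilon_k/\varepsilon_{k_1}$ are bounded. Choose a sequence $\tau\to i\infty$ along which they converge, and put
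$$\nu_k=\frac{m_k}{8k}\lim\frac{\varepsilon_k}{\varepsilon_{k_1}},\qquad\nu(\phi)=\sum_k\nu_k\,\phi(k^2).$$
The support of $\nu$ is $\{k_1\}$, or else $\{k_1,k_2\}=\{1,2\}$ with $(m_1,m_2)=(1,2)$.

Let $1\le a<b$ have different colours, and let $e$ be the colour of $b$. The polynomial $h=E(\tau)\Pi_\infty^{-1}\phi^b$ lies in $\cP_{g-1-b}$. Moreover $\Pi h$ lies in $\Phi_e$ and tends to $\phi^b$. So $N(\phi^a,\Pi h)=0$, and \textbf{4.6.} gives
\begin{equation}\tag{$**$}
\nu\big(D\phi^a\cdot\phi^b\big)=0 .
\end{equation}

(2) \emph{The ratios $r_b=\phi^b(k_2^2)/\phi^b(k_1^2)$, for $0\le b<g$, are distinct.} Write $x_i=k_i^2$. The roots of $\phi^b$ lie in the open interval $(x_1,x_g)$, so $\phi^b(x_1)$ has sign $(-1)^b$. For $b\le g-2$, define $q_b$ by
$$\phi^{b+1}(\lambda)\phi^b(x_1)-\phi^b(\lambda)\phi^{b+1}(x_1)=(\lambda-x_1)\,q_b(\lambda).$$
Then $q_b$ is an orthogonal polynomial of degree $b$ for the weights $(k^2-x_1)km_k$. These are positive on $x_2,\dots,x_g$ and vanish at $x_1$, so the roots of $q_b$ exceed $x_2$. Its leading coefficient is $\phi^b(x_1)$. Hence $q_b(x_2)>0$, which gives $r_{b+1}<r_b$.

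\smallskip
(3) \emph{Reduction to $g\le4$.} Suppose that some $b$ does not have the colour of $1$. By $(**)$, $\nu(\phi^b)=0$. As $\phi^b(x_1)\neq0$, the support of $\nu$ is $\{1,2\}$, and the equation prescribes $r_b$. By (2), $b$ is the only index whose colour differs from that of $1$.

If $b\ge3$, then $(**)$ for $a=1,2$ shows that $\nu(l\phi^b)=0$ for every $l\in\cP_1$. This fails for $l=\lambda-x_2$. So $b=2$. For each $c\ge3$ we then have $\nu(D\phi^2\cdot\phi^c)=0$. Since $D\phi^2$ does not vanish at both $x_1$ and $x_2$, this equation holds for at most one value of $r_c$. Hence $g\le4$.

\smallskip
(4) \emph{The remaining cases.} We now have $C(\phi^1,\phi^2)=0$. Writing $\phi^2=\lambda^2-\mu\lambda+\mu'$, with $\mu\in\Q$, this reads
$$\sum_{k<l}m_km_l\,(l^2-k^2)^2\,(k^2+l^2-\mu)\,\log\frac{l+k}{l-k}=0 .$$
The logarithms of the primes are linearly independent over $\Q$, so the coefficient of each $\log p$ must vanish. By \textbf{4.2.} there are five possible sets $K$, and $(m_1,m_2)=(1,2)$. In each case a first prime determines $\mu$, and the coefficient of a second prime is then non-zero:
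$$\begin{array}{l|c|c|c|l}
\qquad K&\text{first prime}&\mu&\text{second prime}&\text{its coefficient}\\ \hline
\{1,2,3\}&5&13&3&-144\\
\{1,2,4\}&5&17&3&864\,m_4-216\\
\{1,2,3,4\}&7&25&5&-1800\,m_4-600\,m_3\\
\{1,2,3,5\}&7&29&5&-800\,m_3\\
\{1,2,4,6\}&7&37&5&m_4(6000\,m_6-4500)
\end{array}$$
This contradiction shows that there is only one colour. $\blacksquare$

\head{Theorem 5.4.} \emph{For every Treibich--Verdier potential of genus $g\ge3$, in particular for the Lam\'e potential $g(g+1)\wp$, the monodromy group of the family $\Prym\Gamma$ is Zariski dense in $Sp(H)\simeq Sp_{2g-2}$.}

\pf Let $\mathfrak h$ be the real Lie algebra of the generic Hodge group of $H^1(\Gamma)$. In a flat trivialization, it contains the complex structure $J_\tau$ of $H^1(\Gamma,\R)$ for every $\tau$. It is reductive, it preserves $H_0$ and $H$, and its commutant on $H_\R$ is $\mathcal E\otimes\R$.

We first find an element of rank one in $\mathfrak h$. Let $\mathbf a$ and $\mathbf b$ be the vectors of periods of a real class. We use the coordinates $(\mathbf a,\mathbf b')$, where $\mathbf b'=\mathbf b-(\mathrm{Re}\,B_\infty)\mathbf a$. For a symmetric matrix $Z$, put
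$$Z^+(\mathbf a,\mathbf b')=(0,Z\mathbf a),\qquad Z^-(\mathbf a,\mathbf b')=(Z\mathbf b',0).$$
By \textbf{4.4.}(2), for $\tau=is$ and up to an exponentially small error,
$$J_\tau=-(sN+C)^++\big((sN+C)^{-1}\big)^-=-sN^+-C^++s^{-1}(N^{-1})^-+O(s^{-2}).$$
Hence $N^+$, $C^+$ and $(N^{-1})^-$ belong to $\mathfrak h$. Now
$$\big[[C^+,(N^{-1})^-],Z^+\big]=(CN^{-1}Z+ZN^{-1}C)^+ .$$
By induction, $\big(N\,q(N^{-1}C)\big)^+\in\mathfrak h$ for every real polynomial $q$. We choose $q$ so that $q(N^{-1}C)$ is the projector onto the simple eigenline of \textbf{4.7.} This gives a nilpotent element $n\in\mathfrak h$ of rank one. It vanishes on $H_0$, because the $a$-periods of $H_0$ are proportional to $(m_k)$, which lies in $\ker C$.

The image of $n$ is a line of $H_\R$ stable under $\mathcal E\otimes\R$. By \textbf{5.3.} this algebra is simple, so it must be $\R$. Thus $\mathfrak h$ acts absolutely irreducibly on $H$, through a semisimple subalgebra of $\mathfrak{sp}(H)$ which is normalized by the transvection $\exp n$. By the theorem of Kazhdan and Margulis (\cite{Ka}, Theorem 1.5), an irreducible semisimple subalgebra normalized by a transvection is $\mathfrak{sl}$ or $\mathfrak{sp}$. So the generic Hodge group of $H$ is $Sp(H)$.

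The identity component of the Zariski closure of the monodromy group is normal in the generic Hodge group (\cite{A}). It is not trivial, since the local monodromy at the cusp has infinite order on $H$. It is therefore $Sp(H)$. $\blacksquare$

\head{Corollary 5.5.} \emph{Fix $(n_i)$, with $g\ge3$, and an integer $d\ge1$. The following hold whenever $j(X)$ is transcendental, and also for all but finitely many algebraic $j(X)$ of degree at most $d$.}
\begin{enumerate}
\item \emph{$\Gamma$ is smooth, $\Jac\Gamma$ is isogenous to $X\times\Prym\Gamma$, and $\mathrm{End}(\Prym\Gamma)=\Z$.}
\item \emph{The multiples of $dz$ are the only holomorphic differentials on $\Gamma$ whose integrals reduce to elliptic ones.}
\item \emph{No $V^i$ with $1<i<g$ is tangent to an abelian subvariety of $\Jac\Gamma$.}
\end{enumerate}

\pf If $j(X)$ is transcendental, $\Gamma$ is a geometric generic fibre of the family. The endomorphisms of $\Prym\Gamma$ then commute with a subgroup of finite index of the monodromy group. By \textbf{5.4.} they are scalars.

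For algebraic $j$ we use the theorem of Cadoret and Tamagawa \cite{CT}. It concerns an $\ell$-adic representation of the fundamental group of a curve over a number field, whose geometric image has a perfect Lie algebra. It states that the Galois image at a closed point is open in the whole image, for all but finitely many closed points of bounded degree. By \textbf{5.4.} it applies to the Tate module of $\Prym\Gamma$. At such a point the endomorphisms commute with an open subgroup of $Sp(H\otimes\Q_\ell)$, so they are again scalars. This proves (1).

Hence $\Prym\Gamma$ is simple, of dimension at least $2$. The only proper non-zero abelian subvarieties of $\Jac\Gamma$ are then $\Prym\Gamma$ and the elliptic curve tangent to $V^1$. This gives (2) and (3). $\blacksquare$

\end{document}
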